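\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The nonlinear Rayleigh conjecture for clamped plates\\ fails in every dimension $N\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the least value of $\|\Delta u\|_q/\|u\|_p$ among clamped functions on a domain of given volume in $\R^N$. Bucur and Laugesen proved that the disk is optimal for all $p$ and $q$ when $N=2$, and they conjectured that the ball is optimal in higher dimensions throughout the range of compact embeddings. We disprove this conjecture for every $N\ge3$. In high dimensions the ball is not even optimal for the first eigenvalue of the clamped $p$-bilaplacian with $p$ close to $1$. The proof rests on a one-sided shape derivative for $q=1$. It shows that if the ball is a local minimum, then each of its extremal functions solves an overdetermined boundary value problem. For $N\ge3$, this problem turns out to be solvable only if the least value is attained by a radial function, and we exhibit exponents for which it is not.
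\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set. For $1\le p,q<\infty$ we consider the quantity
\begin{equation}\label{eq:def}
\Lambda_{p,q}(\Omega)=\inf\Bigl\{\frac{\|\Delta u\|_{q}}{\|u\|_{p}}\::\:u\in C_c^\infty(\Omega)\setminus\{0\}\Bigr\}.
\end{equation}
By density, one may equally take the infimum over $W^{2,q}_0(\Omega)$. The number $\Lambda_{2,2}(\Omega)^2$ is the first eigenvalue of the clamped plate. More generally, for $p>1$ the number $\Lambda_{p,p}(\Omega)^p$ is the first eigenvalue of the problem
\begin{equation}\label{eq:pbilap}
\Delta\bigl(|\Delta u|^{p-2}\Delta u\bigr)=\lambda|u|^{p-2}u\quad\text{in $\Omega$},\qquad u=\de_\eta u=0\quad\text{on $\de\Omega$},
\end{equation}
where $\eta$ denotes the outer unit normal.

Rayleigh's conjecture states that balls minimize $\Lambda_{2,2}$ at fixed volume. It was proved by Nadirashvili \cite{Nad} for $N=2$ and by Ashbaugh and Benguria \cite{AB} for $N=2,3$. Recent preprints treat $N=4,5$, see \cite{Sur,DSZ}, and $N\ge6$, see \cite{Six}. Bucur and Laugesen \cite{BL} discovered that in the plane the result does not depend on the exponents: the disk minimizes $\Lambda_{p,q}$ for all $p$ and $q$. In higher dimensions they proved the minimality of the ball for $p=\infty$, and they conjectured it for all $p,q$ in the range where the embedding $W_0^{2,q}\subset L^p$ is compact. We refer to this statement as the nonlinear Rayleigh conjecture.

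Our main result says that the conjecture is false in every dimension in which it was posed. From now on $N\ge3$, $B\subset\R^N$ is the open unit ball, and
$$
p_*:=\frac N{N-2}.
$$
Every pair $(p,q)$ with $1\le p<p_*$ and $q\ge1$ lies in the compact range.

\begin{Theorem}\label{thm:main}
For every $N\ge3$ there is a number $p_N\in[1,p_*)$ with the following property. For each $p_0\in[p_N,p_*)$ there exist $\eps>0$ and a smooth bounded convex domain $\Omega$ with $|\Omega|=|B|$ such that
$$
\Lambda_{p,q}(\Omega)<\Lambda_{p,q}(B)\qquad\text{for all $p,q\ge1$ with $|p-p_0|<\eps$ and $q<1+\eps$.}
$$
The domain $\Omega$ can be chosen arbitrarily close to $B$ in the $C^\infty$-sense, with $\eps$ depending on $\Omega$. If $N$ is sufficiently large, one can take $p_N=1$.
\end{Theorem}

The choice $p_0=1$ gives a statement on problem \eqref{eq:pbilap}.

\begin{Corollary}
For every sufficiently large $N$ there is $\eps>0$ such that, for $1<p<1+\eps$, the ball does not minimize the first eigenvalue of \eqref{eq:pbilap} among smooth convex domains of the same volume.
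\end{Corollary}

Theorem~\ref{thm:main} will follow by continuity from two results on the case $q=1$, for which we need some notation. For $p\in[1,p_*)$ we put
$$
\beta:=\frac Np-(N-2)\in(0,2],\qquad J_p(\Omega):=|\Omega|^{\beta/N}\Lambda_{p,1}(\Omega),
$$
so that $J_p$ is invariant under dilations. Given a vector field $V\in C_c^\infty(\R^N,\R^N)$, we write
$$
\tau_t(x)=x+tV(x),\qquad \Omega_t=\tau_t(B).
$$
For small $|t|$, the map $\tau_t$ is a diffeomorphism of $\R^N$, and $\Omega_t$ is smooth and convex.

\begin{Definition}
We call $B$ a \emph{weak local minimum of $J_p$} if for every $V\in C_c^\infty(\R^N,\R^N)$ there is $t_0>0$ such that $J_p(\Omega_t)\ge J_p(B)$ for $|t|<t_0$.
\end{Definition}

Let $G$ be the Dirichlet Green function of $-\Delta$ in $B$, and let $G_x=G(x,\cdot)$. For radial $u\in C_c^\infty(B)$, the flux of $\nabla u$ through any centered sphere is at most $\frac12\|\Delta u\|_1$ in absolute value, because $\Delta u$ has integral zero. Hence $|u|\le\frac12\|\Delta u\|_1G_0$. Since $G_0$ can be approximated by such functions (see Lemma~\ref{lem:relax} below), the infimum in \eqref{eq:def} over radial functions equals, for $q=1$,
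$$
\Lambda_p^{\rm rad}:=\frac2{\|G_0\|_p}.
$$
The core of the paper is the following rigidity result.

\begin{Theorem}\label{thm:rigid}
Let $N\ge3$ and $1\le p<p_*$. If $B$ is a weak local minimum of $J_p$, then $\Lambda_{p,1}(B)=\Lambda_p^{\rm rad}$.
\end{Theorem}

So whenever nonradial functions do strictly better than radial ones in the ball, some nearby domain does strictly better than the ball. No knowledge of the value $\Lambda_{p,1}(B)$ or of the extremal functions is required. The next result shows that this situation occurs.

\begin{Theorem}\label{thm:break}
We have $\Lambda_{p,1}(B)<\Lambda_p^{\rm rad}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $N\ge3$, and $p<p_*$ is sufficiently close to $p_*$;
\item[(ii)] $N\ge N_0$ and $1\le p<p_*$, where $N_0$ is an absolute constant.
\end{enumerate}
\end{Theorem}

Let us comment on the proofs and their sources. The strategy for Theorem~\ref{thm:rigid} is taken from the work of Fall and Weth \cite{FW} on the first nonzero Neumann eigenvalue. They obtain a one-sided shape derivative from the variational characterization, without assuming simplicity. They infer that at a local minimum \emph{every} eigenfunction solves an overdetermined problem, and then they exploit the rigidity of that problem. A related argument with a multiple eigenvalue was used by Henrot, Mazari-Fouquer and Privat \cite{HMP} to show that the ball in $\R^3$ is not optimal for the Stokes operator. There the eigenfunctions of the ball are explicit.

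In our setting the extremals are unknown, their Laplacians are measures, and the quotient is not differentiable. We therefore pair an extremal $u$ with a solution $v$ of the dual problem, and the overdetermined condition takes the form
$$
\de_\eta u\,\de_\eta v=\text{const}>0.
$$
The boundary values of $v$ jump where $\de_\eta u$ changes sign. In the plane, such a jump is compatible with this condition. For $N\ge3$ the expansion of $\de_\eta v$ near the jump contains an additional term which cannot be balanced, see Lemma~\ref{lem:hemi}. This is the point at which the dimension enters.

The relaxation of the problem to measures was studied for $p=q=1$ by Parini, Ruf and Tarsi \cite{PRT}. The test functions for Theorem~\ref{thm:break} are generated by two opposite point charges. That such pairs can outperform radial functions when $N\ge3$ was observed by Fontana and Morpurgo \cite{FM} for the weak type estimate at the exponent $p_*$, and part (i) is a simple subcritical version of their observation. We do not identify optimal domains, and we make no claim for $q$ far from $1$.

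Section~\ref{sec:prelim} collects basic facts on the relaxed problem and its dual, including a boundary estimate for extremals in the ball. The domain variation argument and the proof of Theorem~\ref{thm:rigid} are given in Section~\ref{sec:variation}. In Section~\ref{sec:dipole} we prove Theorem~\ref{thm:break} and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section and the next one, $p\in[1,p_*)$. The conjugate exponent then satisfies $p'\in(\frac N2,\infty]$. We let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$, and we note that
\begin{equation}\label{eq:gamma}
\|\Gamma\|_{L^p(B_\rho(x))}\le C\rho^\beta\qquad\text{for $x\in\R^N$, $\rho>0$.}
\end{equation}
The total variation of a measure $\nu$ is denoted by $\|\nu\|$. Let $\cX(\Omega)$ be the space of all $u\in L^1(\R^N)$ which vanish a.e.\ outside $\Omega$ and whose distributional Laplacian in $\R^N$ is a finite measure. This measure may charge $\de\Omega$.

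\begin{Lemma}\label{lem:relax}
Let $\Omega$ be a bounded convex domain.
\begin{enumerate}
\item[(i)] $\Lambda_{p,1}(\Omega)$ is positive, and it is the minimum of $\|\Delta u\|/\|u\|_p$ over $\cX(\Omega)\setminus\{0\}$.
\item[(ii)] $\Lambda_{r,q}(\Omega)\to\Lambda_{p,1}(\Omega)$ as $(r,q)\to(p,1)$ with $r,q\ge1$.
\item[(iii)] If $\|f\|_{L^{p'}(\Omega)}\le1$, there exists $v\in C(\Omega)$ with
\begin{equation}\label{eq:dual}
-\Delta v=\Lambda_{p,1}(\Omega)f\quad\text{and}\quad|v|\le1\qquad\text{in $\Omega$}.
\end{equation}
Moreover, if $u\in\cX(\Omega)$ and $-\Delta u=\nu+g\,dx$ with a measure $\nu$ and $g\in L^1(\Omega)$, then
\begin{equation}\label{eq:pair}
\Lambda_{p,1}(\Omega)\int_\Omega fu\,dx\le\|\nu\|+\int_\Omega vg\,dx.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Every $u\in\cX(\Omega)$ has compact support, so $u=-\Gamma*\Delta u$. Since $\Gamma\in L^p_{loc}$, the Kolmogorov--Riesz criterion shows that $\{u\in\cX(\Omega):\|\Delta u\|\le1\}$ is relatively compact in $L^p$. It is also closed, by lower semicontinuity of the total variation. Hence the minimum exists and is positive.

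To compare it with \eqref{eq:def}, assume $0\in\Omega$ and take $\theta_k\uparrow1$. If $\rho_k$ are mollifiers with small enough support, then
$$
u_k:=\rho_k*\bigl(\theta_k^{2-N}u(\cdot/\theta_k)\bigr)\in C_c^\infty(\Omega),\qquad u_k\to u\text{ in $L^p$},\qquad \Delta u_k=T_k\Delta u.
$$
Here $T_k$ pushes a measure forward under $x\mapsto\theta_kx$ and then convolves it with $\rho_k$. As $\|T_k\nu\|_1\le\|\nu\|$, the claim follows.

(ii) Being an infimum of continuous functions of $(r,q)$, the quantity $\Lambda_{r,q}$ is upper semicontinuous. Fix $s\in(p,p_*)$. H\"older's inequality gives $\Lambda_{r,q}\ge|\Omega|^{1/q-1}\Lambda_{r,1}$, as well as
$$
\Lambda_{r,1}\ge|\Omega|^{\frac1p-\frac1r}\Lambda_{p,1}\quad\text{if $r\le p$},\qquad
\Lambda_{r,1}\ge\Lambda_{p,1}^{1-\theta}\Lambda_{s,1}^{\theta}\quad\text{if $\tfrac1r=\tfrac{1-\theta}p+\tfrac\theta s$, $\theta\in[0,1]$.}
$$
Since $\Lambda_{s,1}>0$, this yields the matching lower bound.

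(iii) The linear functional $-\Delta\varphi\mapsto\Lambda_{p,1}(\Omega)\int f\varphi\,dx$, $\varphi\in C_c^\infty(\Omega)$, has norm at most one on a subspace of $L^1(\Omega)$. The Hahn--Banach theorem provides $v\in L^\infty(\Omega)$ satisfying \eqref{eq:dual}, and $v$ is continuous because $p'>\frac N2$. Testing with $u_k$ gives
$$
\Lambda_{p,1}(\Omega)\int_\Omega fu_k\,dx\le\|\nu\|+\int_\Omega v\,T_kg\,dx.
$$
Since $T_kg\to g$ in $L^1$, we obtain \eqref{eq:pair}.
\end{proof}

We now turn to the ball. We write $S=\de B$ and $d(x)=1-|x|$, and integrals over $S$ are taken with respect to surface measure. The Poisson kernel and the Poisson integral are
$$
P(x,z)=\frac{1-|x|^2}{|S|\,|x-z|^N},\qquad P[h](x)=\int_SP(x,z)h(z)\,dz.
$$
Let $u\in\cX(B)$, and let $\mu$ be the restriction of $-\Delta u$ to the open ball $B$. Then
\begin{equation}\label{eq:repr}
u=\int_BG_x\,d\mu(x),\qquad-\Delta u=\mu-\sigma\,dz\quad\text{with}\quad\sigma=\int_BP(x,\cdot)\,d\mu(x)\in L^1(S).
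\end{equation}
Indeed, the Green potential $\tilde u$ of $\mu$, extended by zero, satisfies $-\Delta\tilde u=\mu-\sigma\,dz$. Thus $\Delta(u-\tilde u)$ is a measure on $S$ which annihilates all harmonic polynomials. It therefore vanishes, and so does the compactly supported function $u-\tilde u$.

Until the end of Section~\ref{sec:variation} we put $\Lambda=\Lambda_{p,1}(B)$ and fix an arbitrary minimizer $u\in\cX(B)$ with $\|u\|_p=1$. With $f:=|u|^{p-1}\sign u$ we have
$$
\|\mu\|+\|\sigma\|_1=\Lambda,\qquad\|f\|_{p'}=1,\qquad\int_B fu\,dx=1.
$$
A solution $v$ of \eqref{eq:dual} in $B$ with this $f$ will be called a \emph{dual solution}. Let
$$
w(x):=\Lambda\int_BG(x,y)f(y)\,dy.
$$
By $W^{2,s}$-estimates with some $s>\frac N2$, see \cite[Chapter 9]{GT}, $w$ is H\"older continuous on $\overline B$. Hence $|w|\le Cd^\alpha$ for some $\alpha\in(0,1)$. For a dual solution $v$, the function $v-w$ is bounded and harmonic, so that
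$$
v=P[h]+w\qquad\text{with $h\in L^\infty(S)$, $|h|\le1$.}
$$
By Fubini's theorem,
$$
\int_Bv\,d\mu-\int_Sh\sigma\,dz=\int_Bw\,d\mu=\Lambda\int_Bfu\,dx=\|\mu\|+\|\sigma\|_1.
$$
Writing $\mu=\mu^+-\mu^-$ for the Jordan decomposition, we conclude that
\begin{equation}\label{eq:slack}
v=\pm1\quad\text{on $Z^\pm:=B\cap\supp\mu^\pm$},\qquad h=-\sign\sigma\quad\text{a.e.\ on $\{\sigma\ne0\}$.}
\end{equation}
The sets $Z^\pm$ may accumulate at the boundary, so we introduce the compact sets
$$
A^\pm:=S\cap\overline{Z^\pm},\qquad A:=A^+\cup A^-=S\cap\supp\mu.
$$
Near a point of $S\setminus A$, formula \eqref{eq:repr} shows that $u$ is harmonic in $B$ and smooth up to $S$, with $u=0$ on $S$, and that $\sigma=-\de_\eta u$ is real analytic. In particular $f$ is bounded there. So near such a point $w$ is of class $W^{2,s}$ for all $s<\infty$, and hence of class $C^1$, up to $S$. The next lemma controls $h$ at the remaining points.

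\begin{Lemma}\label{lem:contact}
We have $|w|\le Cd$ in $B$. Moreover, if $v=P[h]+w$ is a dual solution and $y\in A^\pm$, then the mean value of $h$ over $S\cap B_r(y)$ tends to $\pm1$ as $r\to0$.
\end{Lemma}

\begin{proof}
Fix a dual solution. By \eqref{eq:slack},
\begin{equation}\label{eq:contact}
P[1\mp h](x)=\pm w(x)\qquad\text{for $x\in Z^\pm$.}
\end{equation}
We first claim that
\begin{equation}\label{eq:newton}
\int_B|x-y|^{2-N}\,d|\mu|(x)\le C\qquad\text{for all $y\in S$.}
\end{equation}
Put $E_+=\{h<0\}$, $E_-=\{h\ge0\}$ and $\psi_\pm=\int_BP(x,\cdot)\,d\mu^\pm(x)$. By \eqref{eq:slack}, the function $\sigma=\psi_+-\psi_-$ is nonnegative on $E_+$ and nonpositive on $E_-$. Therefore
\begin{equation}\label{eq:dominate}
\psi_++\psi_-\le2\psi_+1_{E_+}+2\psi_-1_{E_-}\qquad\text{a.e.\ on $S$.}
\end{equation}
Since $1_{E_\pm}\le1\mp h$, we also have $P[1_{E_\pm}]\le Cd^\alpha$ on $Z^\pm$.

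Let $y\notin\overline B$ and $\phi=|\cdot-y|^{2-N}$, so that $P[\phi]=\phi$ in $B$. Define $s>1$ by $(N-2)s=N-\frac32$. Then
\begin{equation}\label{eq:A1}
P[\phi^s]\le C\phi^s\qquad\text{in $B$},
\end{equation}
with $C$ independent of $y$. To see this, let $x\in B$ and $\rho=\frac12|x-y|$. On $S\setminus B_\rho(y)$ we have $\phi^s\le C\phi^s(x)$. On $S\cap B_\rho(y)$ we have $P(x,z)\le C|x-z|^{1-N}\le C\rho^{1-N}$, and the integral of $\phi^s$ over this set is at most $C\rho^{1/2}$. These bounds give \eqref{eq:A1}.

By H\"older's inequality it follows that $P[1_{E_\pm}\phi]\le Cd^\gamma\phi$ on $Z^\pm$, where $\gamma=\alpha(1-\frac1s)>0$. We multiply \eqref{eq:dominate} by $\phi$ and integrate over $S$ to find
$$
\int_B\phi\,d|\mu|\le2\sum_\pm\int_BP[1_{E_\pm}\phi]\,d\mu^\pm\le C_1\int_Bd^\gamma\phi\,d|\mu|.
$$
All terms are finite, since $\phi$ is bounded in $B$. Choose $\delta>0$ with $C_1\delta^\gamma\le\frac12$. The contribution of $\{d<\delta\}$ can be absorbed on the left, which gives $\int_B\phi\,d|\mu|\le2C_1\delta^{2-N}\|\mu\|$. Letting $y$ approach $S$ and using Fatou's lemma, we get \eqref{eq:newton}.

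Next let $y\in S$ and $\rho>0$. We use $|u|\le\Gamma*|\mu|$ and split $|\mu|$ into two parts. By \eqref{eq:newton}, the part outside $B_{2\rho}(y)$ has a potential which is uniformly bounded on $B_\rho(y)$, while the part inside $B_{2\rho}(y)$ has mass at most $C\rho^{N-2}$. Together with \eqref{eq:gamma}, this gives $\|u\|_{L^p(B_\rho(y))}\le C\rho^{N/p}$. Consequently,
\begin{equation}\label{eq:morrey}
\|f\|_{L^{p'}(B_\rho(y))}\le C\rho^{N/p'}\qquad\text{and}\qquad\|f\|_{L^1(B_\rho(y))}\le C\rho^N.
\end{equation}
Now let $x\in B$, $d=d(x)$, and let $y\in S$ be a nearest boundary point. We have $G(x,\xi)\le\Gamma(x-\xi)$, and comparison with a half space gives $G(x,\xi)\le Cd\,|x-\xi|^{1-N}$. By \eqref{eq:gamma} and \eqref{eq:morrey}, the ball $B_{2d}(y)$ contributes at most $Cd^{\beta+N/p'}=Cd^2$ to $|w(x)|$. An annulus $B_{2\rho}(y)\setminus B_\rho(y)$ with $\rho=2^jd\le2$, $j\ge1$, contributes at most $Cd\rho$. Summation yields $|w(x)|\le Cd$.

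Inserting this bound in \eqref{eq:contact}, we see that $\int_S(1\mp h(z))|x-z|^{-N}dz\le C$ for $x\in Z^\pm$. By Fatou's lemma the same holds for $x=y\in A^\pm$. Hence the integral of $1\mp h\ge0$ over $S\cap B_r(y)$ is $O(r^N)$, which proves the last assertion.
\end{proof}

\section{A one-sided shape derivative and the overdetermined problem}\label{sec:variation}

In this section we prove Theorem~\ref{thm:rigid}, keeping the notation introduced above. The shape derivative will involve a dual solution, so we first show that there is only one.

\begin{Lemma}\label{lem:unique}
If $B$ is a weak local minimum of $J_p$, then $\sigma\ne0$ a.e.\ on $S\setminus A$. Moreover, the dual solution $v=P[h]+w$ is unique, and $|h|=1$ a.e.\ on $S$.
\end{Lemma}

\begin{proof}
If the first claim fails, analyticity shows that $\sigma$ vanishes near some $y\in S\setminus A$. By \eqref{eq:repr}, $u$ is then harmonic in a ball $U$ centered at $y$. Since $u=0$ in $U\setminus\overline B$, we get $u=0$ in $U$. Take $V(x)=-\chi(x)x$ with $0\le\chi\in C_c^\infty(U)$ and $\chi(y)>0$. For small $t>0$ we have $u\in\cX(\Omega_t)$ and $|\Omega_t|<|B|$. Thus $J_p(\Omega_t)<J_p(B)$, a contradiction.

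For every dual solution we now have $h=-\sign\sigma$ a.e.\ on $S\setminus A$ by \eqref{eq:slack}. By Lemma~\ref{lem:contact} and Lebesgue's differentiation theorem, we also have $h=\pm1$ a.e.\ on $A^\pm$. This determines $h$.
\end{proof}

\begin{Proposition}\label{prop:derivative}
Suppose that the dual solution $v$ is unique. Let $U$ be an open ball centered on $S$ such that $\overline U\cap\supp\mu=\varnothing$ and $\sigma$ has no zero in $\overline U\cap S$. Then, for $V\in C_c^\infty(U,\R^N)$,
$$
\Lambda_{p,1}(\Omega_t)\le\Lambda+t\int_S\sigma\,\de_\eta v\,\langle V,\eta\rangle\,dz+o(|t|)\qquad\text{as $t\to0$.}
$$
\end{Proposition}

\begin{proof}
Let $\kappa\in\{\pm1\}$ be the sign of $\sigma$ on the connected set $\overline U\cap S$. There we have $h=-\kappa$. So, locally in $U$, the function $v$ is of class $C^1\cap W^{2,2}$ up to $S$, and $v+\kappa=0$ on $U\cap S$.

Put $\Lambda_t=\Lambda_{p,1}(\Omega_t)$. Since $(1-C|t|)B\subset\Omega_t\subset(1+C|t|)B$, we have $\Lambda_t\to\Lambda$. Recall that $f=0$ outside $B$, and let $v_t$ solve \eqref{eq:dual} in $\Omega_t$ with this fixed $f$. By interior estimates, the family $v_t$ is relatively compact in $C_{loc}(B)$ as $t\to0$, and every limit is a dual solution. Hence $v_t\to v$ pointwise in $B$.

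We use the test function $u_t=u\circ\tau_t^{-1}$. It agrees with $u$ outside $\supp V$. Within $U$, it is smooth up to $\de\Omega_t$ and vanishes there. Hence $u_t\in\cX(\Omega_t)$ and
$$
-\Delta u_t=\mu+g_t\,dx-\sigma_t\,dz,
$$
where $g_t$ vanishes outside $U\cap\Omega_t$, and $dz$ now stands for surface measure on $\de\Omega_t$. The density $\sigma_t$ equals $\sigma$ outside $U$ and has the sign $\kappa$ in $U$ for small $|t|$. Since $\Delta u_t$ and $\Delta u$ have total integral zero, we deduce that
$$
\|\sigma_t\|_{L^1(\de\Omega_t)}=\|\sigma\|_1+\kappa\int_{\Omega_t}g_t\,dx.
$$
Applying \eqref{eq:pair} with $\nu=\mu-\sigma_t\,dz$ therefore gives
\begin{equation}\label{eq:compare}
\Lambda_t\int fu_t\,dx\le\Lambda+\int_{\Omega_t}(v_t+\kappa)g_t\,dx.
\end{equation}
Let $\varphi=\langle V,\nabla u\rangle\in C^\infty(\overline B)$. On $U\cap\overline B$, the function $g_t\circ\tau_t$ depends smoothly on $(t,x)$ and vanishes for $t=0$. Thus $g_t/t$ is uniformly bounded, and it converges a.e.\ to $1_B\Delta\varphi$. Since $u$ is Lipschitz and $f$ is bounded in $U$, we also have $\int fu_t\,dx=1-t\int_Bf\varphi\,dx+o(|t|)$. By dominated convergence, \eqref{eq:compare} becomes
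$$
\Lambda_t\le\Lambda+t\int_B\bigl((v+\kappa)\Delta\varphi+\Lambda f\varphi\bigr)dx+o(|t|).
$$
As $\Lambda f=-\Delta v$, Green's formula shows that the integral equals $-\int_S\varphi\,\de_\eta v\,dz$. Finally, $\varphi=-\sigma\langle V,\eta\rangle$ on $S$.
\end{proof}

\begin{Corollary}\label{cor:overdet}
If $B$ is a weak local minimum of $J_p$, then
\begin{equation}\label{eq:overdet}
-\sigma\,\de_\eta v=c_0:=\frac{\beta\Lambda}{|S|}>0\qquad\text{on $\{z\in S\setminus A\::\:\sigma(z)\ne0\}$.}
\end{equation}
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:unique}, Proposition~\ref{prop:derivative} applies in a small ball $U$ around any point of this set. Since $|\Omega_t|=|B|+t\int_S\langle V,\eta\rangle\,dz+o(|t|)$ and $N|B|=|S|$, we obtain
$$
0\le J_p(\Omega_t)-J_p(B)\le t\,|B|^{\beta/N}\int_S(\sigma\,\de_\eta v+c_0)\langle V,\eta\rangle\,dz+o(|t|).
$$
Both signs of $t$ are allowed, so the integral vanishes for every $V\in C_c^\infty(U,\R^N)$.
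\end{proof}

We wish to show that \eqref{eq:overdet} leaves no room for zeros of $\sigma$. This relies on the following expansion.

\begin{Lemma}\label{lem:hemi}
Let $y,e\in S$ be orthogonal, and let $z_s=y\cos s+e\sin s$. There are constants $a_N>0$ and $b_N>0$ such that
$$
I(s):=\int_{\{\zeta\in S\,:\,\langle\zeta,e\rangle<0\}}\frac{d\zeta}{|z_s-\zeta|^N}=\frac{a_N}s-b_N+o(1)\qquad\text{as $s\to0^+$.}
$$
\end{Lemma}

\begin{proof}
We use stereographic projection from $z_s$, that is,
$$
\zeta=\frac{2\xi+(|\xi|^2-1)z_s}{1+|\xi|^2},\qquad\xi\in z_s^\perp\cong\R^{N-1}.
$$
Then $|z_s-\zeta|^2=4(1+|\xi|^2)^{-1}$ and $d\zeta=2^{N-1}(1+|\xi|^2)^{1-N}d\xi$. With a suitable choice of the first coordinate axis, the hemisphere corresponds to $D_s=\{|\xi|^2-2\xi_1\cot s<1\}$. Therefore
$$
2I(s)=\int_{D_s}|\xi|^{2-N}d\xi-\int_{D_s}\Psi\,d\xi,\qquad\Psi(\xi):=|\xi|^{2-N}-(1+|\xi|^2)^{\frac{2-N}2}.
$$
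Since $N\ge3$, the radial function $\Psi$ is positive. It is integrable on $\R^{N-1}$, being $O(|\xi|^{-N})$ at infinity. As $1_{D_s}\to1_{\{\xi_1>0\}}$ a.e., the second integral tends to $\frac12\int_{\R^{N-1}}\Psi\,d\xi>0$. In polar coordinates the first integral equals
$$
\int_{S^{N-2}}\Bigl(\omega_1\cot s+\sqrt{1+\omega_1^2\cot^2s}\Bigr)d\omega=\cot s\int_{S^{N-2}}|\omega_1|\,d\omega+o(1),
$$
by symmetry and dominated convergence. Since $\cot s=\frac1s+O(s)$, the lemma follows.
\end{proof}

For $N=2$ the function $\Psi$ vanishes identically, and the argument below gives no conclusion.

\begin{Proposition}\label{prop:nozero}
If $B$ is a weak local minimum of $J_p$, then $\sigma$ has no zero in $S\setminus A$.
\end{Proposition}

\begin{proof}
On $S\setminus A$ we use the representative $h=-\sign\sigma$. If $z\in S\setminus A$ and $\sigma(z)\ne0$, then $h$ is constant near $z$, and the Poisson formula gives
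$$
\cN h(z):=\de_\eta P[h](z)=\frac2{|S|}\int_S\frac{h(z)-h(\zeta)}{|z-\zeta|^N}\,d\zeta.
$$
At these points, \eqref{eq:overdet} reads
\begin{equation}\label{eq:Nh}
\cN h=-\frac{c_0}\sigma-\de_\eta w,
\end{equation}
where $\de_\eta w$ is continuous on all of $S\setminus A$.

Suppose that $\sigma(y_0)=0$ for some $y_0\in S\setminus A$. We first find a nondegenerate zero. For $z\in S$ near $y_0$, let $\delta(z)$ be the geodesic distance from $z$ to the zero set of $\sigma$ in $S\setminus A$. If $\delta(z)>0$, then $h$ is constant on the cap of radius $\delta(z)$ about $z$, and so $|\cN h(z)|\le C/\delta(z)$. By \eqref{eq:Nh}, it follows that $|\sigma|\ge c\,\delta$ near $y_0$ for some $c>0$. By Lemma~\ref{lem:unique}, there is a point $z'$ with $\sigma(z')\ne0$ as close to $y_0$ as we like. Let $y$ be a zero of $\sigma$ nearest to $z'$. On the geodesic from $y$ to $z'$, the function $\delta$ is the distance to $y$. Hence the tangential gradient satisfies $a:=|\nabla\sigma(y)|>0$.

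Put $e=-\nabla\sigma(y)/a$, and let $z_s$ be as in Lemma~\ref{lem:hemi}. For small $s>0$ we have
$$
\sigma(z_{\pm s})=\mp as+bs^2+O(s^3)\qquad\text{and}\qquad h(z_{\pm s})=\pm1
$$
with some $b\in\R$. When we subtract the two instances of \eqref{eq:Nh}, the terms of order zero cancel, and we get
\begin{equation}\label{eq:first}
\cN h(z_s)-\cN h(z_{-s})=\frac{2c_0}{as}+o(1).
\end{equation}

We now evaluate the left hand side directly. Write $h(\zeta)=\sign\langle\zeta,e\rangle+k(\zeta)$. Since $k(z_{\pm s})=0$,
$$
\cN h(z_s)-\cN h(z_{-s})=\frac8{|S|}I(s)+\frac2{|S|}\int_Sk(\zeta)\Bigl(\frac1{|z_{-s}-\zeta|^N}-\frac1{|z_s-\zeta|^N}\Bigr)d\zeta.
$$
We claim that the last integral tends to zero. Put $r=|\zeta-y|$. For each fixed $r_0>0$, the part where $r\ge r_0$ clearly tends to zero. If $r_0$ is small, Taylor's formula for $\sigma$ shows that on $\{r<r_0\}$ the function $k$ vanishes outside
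$$
T=\{\zeta\in S\::\:r<r_0,\ |\langle\zeta,e\rangle|\le Cr^2\}.
$$
We have
$$
|z_{\pm s}-\zeta|^2=2(1-\cos s)+r^2\cos s\mp2\langle\zeta,e\rangle\sin s.
$$
On $T$ these two quantities are comparable to $(s+r)^2$ for small $s$, and they differ by at most $Csr^2$. So the integrand is bounded on $T$ by
$$
Csr^2(s+r)^{-N-2}\le Cs^{1/2}r^{\frac12-N}.
$$
The set $T\cap\{r<\rho\}$ has surface measure $O(\rho^N)$, so $r^{\frac12-N}$ is integrable over $T$. This proves the claim. By Lemma~\ref{lem:hemi} we arrive at
$$
\cN h(z_s)-\cN h(z_{-s})=\frac8{|S|}\Bigl(\frac{a_N}s-b_N\Bigr)+o(1).
$$
Since $b_N\ne0$, this contradicts \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} (completed)]
Let $m(z,r)$ be the mean value of $h$ over the cap $K_r(z)=S\cap B_r(z)$. By Lemma~\ref{lem:contact} and Proposition~\ref{prop:nozero},
\begin{equation}\label{eq:density}
\lim_{r\to0}m(z,r)\in\{-1,1\}\qquad\text{for \emph{every} $z\in S$.}
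\end{equation}
A standard argument with nested caps now shows that $h$ is a.e.\ constant. Suppose that $h$ is not a.e.\ constant on a connected open set $K\subset S$. Then both limits in \eqref{eq:density} occur in $K$. Joining two such points by a path in $K$, we find for every small $r$ a point $z$ on the path with $m(z,r)=0$ and $\overline{K_r(z)}\subset K$. Since $|h|=1$ a.e., $h$ is again not a.e.\ constant on $K_r(z)$. Starting from $K=S$, we thus obtain nested caps $K_{r_j}(z_j)$ with $m(z_j,r_j)=0$ and $r_j\to0$. They have a common point $z_*$, and $K_{r_j}(z_j)\subset K_{2r_j}(z_*)$. It follows that $\limsup_j|m(z_*,2r_j)|\le1-2^{1-N}$, contrary to \eqref{eq:density}.

Replacing $(u,v)$ by $(-u,-v)$ if necessary, we may therefore assume that $h=-1$. Then $\sigma\ge0$ by \eqref{eq:slack}, and so $\mu(B)=\int_S\sigma\,dz\ge0$. Since $\mu\ne0$, there is a point $x_0\in Z^+$. At this point $w(x_0)=v(x_0)+1=2$.

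Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. By Talenti's comparison theorem \cite{Tal}, the maximum of the Green potential of $|f|$ in $B$ is at most the value of the Green potential of $f^*$ at the origin. Hence
$$
2=w(x_0)\le\Lambda\int_BG_0f^*\,dx\le\Lambda\|G_0\|_p.
$$
So $\Lambda\ge\Lambda_p^{\rm rad}$. The reverse inequality follows from Lemma~\ref{lem:relax}(i), because $G_0\in\cX(B)$ and $\|\Delta G_0\|=2$.
\end{proof}

\section{Symmetry breaking in the ball}\label{sec:dipole}

Let $e_1$ be the first coordinate vector and $B^+=B\cap\{x_1>0\}$. For $0<a\le\frac12$ we consider
$$
u_a:=G_{ae_1}-G_{-ae_1}\in\cX(B).
$$
This function is odd in $x_1$, and its restriction to $B^+$ is the Green function of $B^+$ with pole $ae_1$. Its boundary density $P(ae_1,z)-P(-ae_1,z)$ has the sign of $z_1$. Setting
$$
\Pi(a):=\int_{S\cap\{z_1<0\}}P(ae_1,z)\,dz,
$$
we find $\|\Delta u_a\|=2+2(1-2\Pi(a))$. By Lemma~\ref{lem:relax}(i), therefore,
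\begin{equation}\label{eq:ratio}
\frac{\Lambda_{p,1}(B)}{\Lambda_p^{\rm rad}}\le2\bigl(1-\Pi(a)\bigr)\frac{\|G_0\|_p}{\|u_a\|_p}.
\end{equation}
We shall also use that the Green function of a ball of radius $\rho$, with pole at the center, has $L^p$-norm $\rho^\beta\|G_0\|_p$.

\begin{proof}[Proof of Theorem~\ref{thm:break}]
(i) Since $B_a(ae_1)\subset B^+$, the domain monotonicity of Green functions gives $\|u_a\|_p\ge2^{1/p}a^\beta\|G_0\|_p$. So the right hand side of \eqref{eq:ratio} is at most
\begin{equation}\label{eq:explicit}
2\bigl(1-\Pi(a)\bigr)\,2^{-1/p}a^{-\beta}.
\end{equation}
As $\Pi(a)\to\frac12$ for $a\to0$, we can fix $a$ with $2(1-\Pi(a))<2^{1/p_*}$. For $p\to p_*$ we have $\beta\to0$, and \eqref{eq:explicit} tends to a limit smaller than $1$.

(ii) Let $N\ge100$ and $a=5/\sqrt N$, and abbreviate $G_\pm=G_{\pm ae_1}$. In $B^+$ we have $0\le G_-\le G_+$. By convexity,
$$
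(G_+-G_-)^p\ge G_+^p-pG_+^{p-1}G_-\ge G_+^p+G_-^p-(p+1)G_+^{p-1}G_-\qquad\text{in $B^+$.}
$$
Integrating and using the reflection symmetry, we obtain
\begin{equation}\label{eq:lower}
\tfrac12\|u_a\|_p^p\ge\|G_+\|_p^p-(p+1)\int_{B^+}G_+^{p-1}G_-\,dx.
\end{equation}
Note that $p\beta=2-(N-2)(p-1)\in(0,2]$. Since $B_{1-a}(ae_1)\subset B$, we have $\|G_+\|_p^p\ge(1-a)^2\|G_0\|_p^p$. Moreover,
$$
\frac{\|G_0\|_p^p}{c_N^p|S|}=\int_0^1r^{p\beta-1}(1-r^{N-2})^p\,dr\ge\int_0^1r(1-3r^{N-2})\,dr=\frac12-\frac3N.
$$
Writing $x=(x_1,x')$ and using $G_\pm(x)\le\Gamma(x\mp ae_1)$, we get
$$
G_+^{p-1}G_-\le c_N^p|x-ae_1|^{p\beta-2}|x+ae_1|^{2-N}\le4c_N^p|x'|^{-2}|x+ae_1|^{2-N}.
$$
In polar coordinates $x=r\zeta$, and with $s=5/r$, this gives
$$
\int_{B^+}G_+^{p-1}G_-\,dx\le4c_N^p|S|\int_5^\infty k_N(s)\frac{ds}s,
$$
where
$$
k_N(s):=\frac1{|S|}\int_{S\cap\{\zeta_1>0\}}|\zeta'|^{-2}\Bigl|\zeta+\frac{s}{\sqrt N}e_1\Bigr|^{2-N}d\zeta.
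$$
So \eqref{eq:lower} implies, for all $p\in[1,p_*)$, that
\begin{equation}\label{eq:MN}
\frac{\|u_a\|_p^p}{2\|G_0\|_p^p}\ge M_N:=(1-a)^2-\frac{4(p_*+1)}{\frac12-\frac3N}\int_5^\infty k_N(s)\frac{ds}s.
\end{equation}

It remains to let $N\to\infty$. Under the normalized surface measure, the variable $\tau=\sqrt N\zeta_1$ has density $\gamma_N(1-\tau^2/N)_+^{(N-3)/2}$, where $\gamma_N\to(2\pi)^{-1/2}$. Hence
$$
k_N(s)=\gamma_N\int_0^{\sqrt N}\Bigl(1-\frac{\tau^2}N\Bigr)^{\frac{N-5}2}\Bigl(1+\frac{s^2+2s\tau}N\Bigr)^{1-\frac N2}d\tau.
$$
The integrand converges to $e^{-(s+\tau)^2/2}$, and it is bounded by $e^{-\tau^2/4}(1+s^2/4)^{-1}$. Put
$$
Q(s)=\frac1{\sqrt{2\pi}}\int_s^\infty e^{-\tau^2/2}\,d\tau,
$$
and recall that $Q(s)\le-Q'(s)/s$ for $s>0$. By dominated convergence,
$$
\lim_{N\to\infty}\int_5^\infty k_N(s)\frac{ds}s=\int_5^\infty Q(s)\frac{ds}s\le\frac{Q(5)}{25}.
$$
Thus $M_N$ converges to a limit $M\ge1-\frac{16}{25}Q(5)$. In the same way,
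$$
\Pi(a)=\frac{1-a^2}{|S|}\int_{S\cap\{\zeta_1>0\}}|\zeta+ae_1|^{-N}d\zeta\to Q(5).
$$
Since $p_*\to1$, we conclude from \eqref{eq:ratio} and \eqref{eq:MN} that
$$
\limsup_{N\to\infty}\ \sup_{1\le p<p_*}\frac{\Lambda_{p,1}(B)}{\Lambda_p^{\rm rad}}\le\frac{1-Q(5)}{1-\frac{16}{25}Q(5)}<1.
$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (completed)]
By Theorem~\ref{thm:break}, there is $p_N\in[1,p_*)$, with $p_N=1$ for $N\ge N_0$, such that $\Lambda_{p_0,1}(B)<\Lambda_{p_0}^{\rm rad}$ for all $p_0\in[p_N,p_*)$. For such $p_0$, Theorem~\ref{thm:rigid} shows that $B$ is not a weak local minimum of $J_{p_0}$. So there are a field $V\in C_c^\infty(\R^N,\R^N)$ and numbers $t_j\to0$ with $J_{p_0}(\Omega_{t_j})<J_{p_0}(B)$.

Let $\Omega$ be the dilate of $\Omega_{t_j}$ with $|\Omega|=|B|$. For large $j$, this domain is smooth, convex and as close to $B$ as we wish, and $\Lambda_{p_0,1}(\Omega)<\Lambda_{p_0,1}(B)$. By Lemma~\ref{lem:relax}(ii), applied to $\Omega$ and to $B$, the strict inequality persists for all $(p,q)$ close to $(p_0,1)$.
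\end{proof}

\begin{Remark}
For $N=3$ one can take $p_3=2.9$. Indeed, direct integration gives
$$
2\bigl(1-\Pi(a)\bigr)=1+\frac1a\Bigl(1-\frac{1-a^2}{\sqrt{1+a^2}}\Bigr)\le1+\frac{3a}2.
$$
For $2.9\le p<3$ we have $\beta\le\frac1{29}$. With $a=\frac1{40}$, the quantity \eqref{eq:explicit} is therefore at most $\frac{83}{80}\cdot2^{-1/3}\cdot40^{1/29}<0.94$. No attempt has been made to optimize $p_N$ or $N_0$.
\end{Remark}

\end{document}
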